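\documentclass[12pt]{article}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\mcl}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\on}{\text{ on }}
\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\expec}[1]{\mathbb{E}\left[#1\right]}

\title{Persistence of fractional L\'evy fields on Riemannian manifolds without curvature comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Aurzada and Helmer that a fractional L\'evy field with Hurst parameter $H\leq 1/2$ on a $d$-dimensional Riemannian manifold has persistence exponent $d/H$. The field is compared directly with its Euclidean counterpart on a finite grid, where the exponent is found by counting. No earlier persistence result is used, and the Euclidean, spherical and hyperbolic spaces are covered as special cases.
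\end{abstract}

\textbf{Math subject classification (2020):} 60G22, 60G60 (primary); 60G15 (secondary)

\section{Introduction}

A persistence probability is the probability that a random field stays under a given level throughout a given set; see \cite{BMS13,AS15} for surveys. For fractional Brownian fields it decays like a power of the level. Aurzada and Helmer \cite{AH26b} recently showed that this power is not affected by the curvature of the index space. The purpose of this note is to prove their theorem by an elementary argument.

\paragraph*{\textit{Our framework.}}
Let $\mcl$ be a smooth, connected, $d$-dimensional Riemannian manifold without boundary, not necessarily complete. Write $\dist$ for its geodesic distance, and fix $O\in\mcl$ and $0<H\leq 1/2$. A \emph{fractional L\'evy field} on $\mcl$ is a centred Gaussian field $(X(\eta))_{\eta\in\mcl}$ with continuous paths such that $X(O)=0$ and
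\begin{align*}
    \expec{(X(\eta)-X(\zeta))^2}=\dist(\eta,\zeta)^{2H},\qquad \eta,\zeta\in\mcl .
\end{align*}
Its covariance is thus
\begin{align}\label{eq_cov}
    \expec{X(\eta)X(\zeta)}=\tfrac12\left(\dist(O,\eta)^{2H}+\dist(O,\zeta)^{2H}-\dist(\eta,\zeta)^{2H}\right).
\end{align}
As in \cite{AH26b}, the existence of $X$ on a general manifold is a hypothesis. On the hyperbolic space $\hyp_d$, $d\geq2$, the field exists exactly for $0<H\leq1/2$ \cite{Far73,Ist05}.

For $\R^d$ with the Euclidean norm $|\cdot|$ and $O=0$ we denote the field by $B$. It is immediate from \eqref{eq_cov} that $B(s+\cdot)-B(s)$ and $c^{-H}B(c\,\cdot)$ have the same law as $B$ for all $s\in\R^d$ and $c>0$.

\paragraph*{\textit{Main results.}}
We prove the following two statements, which are Theorems~1.1 and~1.2 of \cite{AH26b}.

\begin{thm}\label{thm_hyp}
Let $X$ be the fractional L\'evy field on $\hyp_d$ with $0<H\leq1/2$. If $K\subseteq\hyp_d$ is bounded and $O$ is an interior point of $K$, then
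\begin{align}\label{eq_main}
    \prob{\sup_{\eta\in K}X(\eta)<\eps}=\eps^{\frac dH+o(1)},\qquad\text{as }\eps\searrow0 .
\end{align}
\end{thm}

\begin{thm}\label{thm_main}
Let $X$ be a fractional L\'evy field on $\mcl$ with $0<H\leq1/2$. Then \eqref{eq_main} holds for every relatively compact set $K\subseteq\mcl$ having $O$ as an interior point.
\end{thm}

Bounded subsets of $\hyp_d$ are relatively compact, so it suffices to prove Theorem~\ref{thm_main}.

The idea is as follows. On a cubic grid with about $n^d$ points, $B$ is largest at the centre with probability of order $n^{-d}$, because its increments are stationary. In normal coordinates the covariances of $X$ and $B$ differ by at most $f(s)f(t)$, where $f(t)$ is a constant times $|t|^{2H}$. Slepian's lemma turns this error in the covariance into a change of the barrier by a multiple of $f$. The changed barrier is then removed by a Gaussian shift built from the variables $B(z)+B(-z)$, and this costs little if the grid lies in a small cube.

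Three textbook facts are quoted: Slepian's lemma, Kolmogorov's continuity criterion, and the basic properties of normal neighbourhoods. Everything else is proved here.

\paragraph*{\textit{Outline of this article.}}
After a discussion of earlier work in Section~\ref{sec_related}, we collect the Gaussian inequalities in Section~\ref{sec_gauss}. Section~\ref{sec_euclid} contains two facts about $B$. In Section~\ref{sec_manifold} we transfer the grid estimate to $\mcl$ and deduce Theorem~\ref{thm_main}.

\subsection{Related work and open problems}\label{sec_related}

\paragraph*{\textit{The earlier proof.}}
Molchan \cite{Mol99} proved \eqref{eq_main} in $\R^d$. The whole sphere was treated in \cite{AH26a}, using the asymptotics of Legendre expansions to construct a function in the reproducing kernel Hilbert space. In \cite{AH26b}, the lower bound on $\hyp_d$ comes from a theorem on the density of the argmax on homogeneous manifolds, and the upper bound from Toponogov's theorem and \cite{Mol99}. A general manifold is then placed between a sphere and a hyperbolic space by Rauch's theorem, and \cite{AH26a} supplies the upper bound. The present proof needs none of these results.

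\paragraph*{\textit{Origin of the ideas.}}
Relating persistence to the position of the maximum, and moving the barrier by a Cameron--Martin shift, are ideas of Molchan \cite{Mol99}; see also \cite{Mol17}. Counting arguments in discrete time, combined with a shift by a covariance function, appear in \cite{AGP18}. Lemma~\ref{lem_shift} is a variant of \cite[Prop.~1.6]{AD13}. The use of Slepian's lemma through the exponential map, and the localisation in Lemma~\ref{lem_local}, are taken from \cite{AH26a,AH26b}. Adding independent variables to make Slepian's lemma applicable is a standard device; see \cite[Sec.~3]{DRZ17} for maxima under small perturbations of the covariance and \cite{DM15} for persistence exponents. Our contribution is to give the added noise the weight $|t|^{2H}$. This is large enough to absorb the curvature and small enough to be removed by the explicit shift of Lemma~\ref{lem_twopoint}.

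\paragraph*{\textit{The error term.}}
The argument of \cite{AH26b} also yields the explicit lower bound $c\,\eps^{d/H}|\log\eps|^{-d/(2H)}$. This refinement is not part of the theorems above, and we do not recover it. We also leave open whether the probability in \eqref{eq_main} is of exact order $\eps^{d/H}$.

\section{Gaussian inequalities}\label{sec_gauss}

Throughout this section $T$ is a finite set, and inequalities between elements of $\R^T$ are understood coordinatewise. We use the bound $\prob{\xi>L}\leq e^{-L^2/2}$ for a standard normal $\xi$ and $L>0$, and the following result of \cite{Sle62}.

\begin{lem}[Slepian's lemma]\label{lem_slepian}
Let $U,V$ be centred Gaussian vectors in $\R^T$ with $\expec{U_t^2}=\expec{V_t^2}$ and $\expec{U_sU_t}\leq\expec{V_sV_t}$ for all $s,t\in T$. Then $\prob{U\leq g}\leq\prob{V\leq g}$ for every $g\in\R^T$.
\end{lem}

The covariance inequality may be allowed to fail slightly, at the price of a higher barrier.

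\begin{lem}\label{lem_noise}
Let $U,V$ be centred Gaussian vectors in $\R^T$ with $\expec{U_t^2}=\expec{V_t^2}$ for all $t$. Suppose that, for some $f:T\to[0,\infty)$,
\begin{align*}
    \expec{U_sU_t}\leq\expec{V_sV_t}+f(s)f(t),\qquad s,t\in T.
\end{align*}
Then for all $g\in\R^T$ and $L>0$,
\begin{align*}
    \prob{U\leq g}\leq\prob{V\leq g+2Lf}+(\#T+1)\,e^{-L^2/2}.
\end{align*}
\end{lem}
\begin{proof}
Take independent standard normal variables $\xi$ and $(\xi_t)_{t\in T}$, independent of $U$ and $V$. The vectors $U'_t:=U_t+f(t)\xi_t$ and $V'_t:=V_t+f(t)\xi$ satisfy the hypotheses of Lemma~\ref{lem_slepian}. Hence
\begin{align*}
    \prob{U\leq g}-\prob{\max_{t\in T}\xi_t>L}
    &\leq\prob{U'\leq g+Lf}\leq\prob{V'\leq g+Lf}\\
    &\leq\prob{V\leq g+2Lf}+\prob{\xi<-L}.
\end{align*}
A union bound finishes the proof.
\end{proof}

The next lemma lowers the barrier again.

\begin{lem}\label{lem_shift}
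Let $(V,Z)$ be a centred Gaussian vector in $\R^T\times\R$. Put $h(t):=\expec{ZV_t}$ and $\sigma:=\expec{Z^2}^{1/2}$. Then for all $g\in\R^T$ and $L>0$,
\begin{align*}
    \prob{V\leq g+h}\leq e^{L\sigma+\sigma^2/2}\,\prob{V\leq g}+e^{-L^2/2}.
\end{align*}
\end{lem}
\begin{proof}
Comparing Laplace transforms shows that the law of $V$ under $e^{Z-\sigma^2/2}\,\mathrm{d}\mathbb{P}$ is the law of $V+h$ under $\mathbb{P}$. Therefore
\begin{align*}
    \prob{V\leq g}=\expec{e^{Z-\sigma^2/2}\,\mathbf{1}_{\{V\leq g+h\}}}
    \geq e^{-L\sigma-\sigma^2/2}\,\prob{V\leq g+h,\ Z\geq-L\sigma},
\end{align*}
and $\prob{Z<-L\sigma}\leq e^{-L^2/2}$.
\end{proof}

Finally, points away from $O$ only cost a constant factor.

\begin{lem}\label{lem_local}
Let $X$ be a fractional L\'evy field on $\mcl$ and let $A\subseteq\mcl\setminus\{O\}$ be compact. There is $c_A>0$ such that for all $D\subseteq\mcl$ and $\eps\geq0$,
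\begin{align*}
    \prob{X\leq\eps\on D\cup A}\geq c_A\,\prob{X\leq\eps\on D}.
\end{align*}
In particular, $\prob{X\leq0\on A}>0$.
\end{lem}
\begin{proof}
Since $2H\leq1$, the function $\dist^{2H}$ satisfies the triangle inequality, so the covariance \eqref{eq_cov} is non-negative. Consequently, for any sets $A_0,\ldots,A_m\subseteq\mcl$,
\begin{align}\label{eq_product}
    \prob{X\leq\eps\on A_0\cup\dots\cup A_m}\geq\prod_{i=0}^m\prob{X\leq\eps\on A_i}.
\end{align}
For finite sets this is Lemma~\ref{lem_slepian}, applied with an independent copy of $X$ on each $A_i$. The general case follows from continuity by exhausting countable dense subsets.

If $\eta\neq O$, then $\prob{X(\eta)<0}=1/2$. By continuity, $\eta$ therefore has an open neighbourhood on which $X\leq0$ with positive probability. Cover $A$ by finitely many such neighbourhoods $A_1,\ldots,A_m$, and apply \eqref{eq_product} with $A_0:=D$.
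\end{proof}

\section{The Euclidean field}\label{sec_euclid}

For $n\geq1$ let
\begin{align*}
    I_n:=\{-n,\ldots,n\}^d,\qquad Q_n:=I_n\setminus\{0\},\qquad q_n:=\prob{B\leq0\on Q_n}.
\end{align*}
The exponent in \eqref{eq_main} originates in the following count.

\begin{lem}\label{lem_count}
There is $c>0$ such that $c\,(2n+1)^{-d}\leq q_n\leq n^{-d}$ for all $n\geq1$.
\end{lem}
\begin{proof}
Almost surely, $B$ takes distinct values at distinct points of $\mathbb{Z}^d$. By stationarity of the increments, each of the events
\begin{align*}
    E_k:=\{B(k+j)<B(k)\text{ for all }j\in Q_n\},\qquad k\in\mathbb{Z}^d,
\end{align*}
thus has probability $q_n$. If $k,k'\in\{1,\ldots,n\}^d$ are distinct, then $\pm(k-k')\in Q_n$, so $E_k$ and $E_{k'}$ are disjoint. This gives $n^dq_n\leq1$.

Now consider the event that $B\leq0$ on $[-2n,2n]^d\setminus(-n,n)^d$. Its probability $c$ is independent of $n$ by scaling, and positive by Lemma~\ref{lem_local}. On this event the maximum of $B$ over $I_{2n}$ is attained at some $k\in I_n$, because $B(0)=0$. As $k+Q_n\subseteq I_{2n}$, the event $E_k$ then occurs, up to a null set. Hence $c\leq(2n+1)^dq_n$.
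\end{proof}

We also need suitable variables $Z$ for Lemma~\ref{lem_shift}.

\begin{lem}\label{lem_twopoint}
For $\rho>0$ choose $z\in\R^d$ with $|z|=\rho$ and set $Z_\rho:=2(B(z)+B(-z))$. Then $\expec{Z_\rho^2}^{1/2}\leq4\rho^H$ and
\begin{align*}
    \expec{Z_\rho B(t)}\geq\min(|t|,\rho)^{2H},\qquad t\in\R^d .
\end{align*}
\end{lem}
\begin{proof}
The first claim is the triangle inequality in $L^2$. By \eqref{eq_cov}, the concavity of $x\mapsto x^H$ and the parallelogram law,
\begin{align*}
    \tfrac12\expec{Z_\rho B(t)}
    &=|t|^{2H}+\rho^{2H}-\tfrac12\left(|t-z|^{2H}+|t+z|^{2H}\right)\\
    &\geq|t|^{2H}+\rho^{2H}-\left(|t|^2+\rho^2\right)^H .
\end{align*}
The function $(x,y)\mapsto x^H+y^H-(x+y)^H$ is non-decreasing in each variable on $[0,\infty)^2$. Replacing both $|t|$ and $\rho$ by their minimum, we find that the last line is at least $(2-2^H)\min(|t|,\rho)^{2H}$. It remains to note that $2-2^H\geq1/2$.
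\end{proof}

\section{Persistence exponent on Riemannian manifolds}\label{sec_manifold}

Let $X$ and $K$ be as in Theorem~\ref{thm_main}. The theorem is the combination of Lemmas~\ref{lem_lower} and~\ref{lem_upper} below.

\subsection{Comparison with the Euclidean field}

Identify $T_O\mcl$ with $\R^d$ by means of an orthonormal basis. The point $O$ has a neighbourhood in which any two points $\eta,\zeta$ are joined by a unique minimising geodesic, whose initial velocity $\exp_\eta^{-1}\zeta$ depends smoothly on $(\eta,\zeta)$ and has length $\dist(\eta,\zeta)$. So $\dist^2$ is smooth there, and the Gauss lemma gives
\begin{align}\label{eq_gauss}
    \nabla_\eta\dist(\eta,\zeta)^2=-2\exp_\eta^{-1}\zeta .
\end{align}
See \cite[Ch.~3, Sec.~3]{dC92} for these facts. Write $W_r:=[-r,r]^d$. Fix $r_0>0$ so small that $\exp_O$ maps an open ball containing $W_{r_0}$ diffeomorphically onto an open set lying both in this neighbourhood and in $K$. Put
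\begin{align*}
    Y(t):=X(\exp_Ot),\qquad t\in W_{r_0}.
\end{align*}
Since $\dist(O,\exp_Ot)=|t|$, the variables $Y(t)$ and $B(t)$ have the same variance. The following lemma contains all the geometry we need.

\begin{lem}\label{lem_geometry}
There is $a>0$ such that, with $f(t):=a|t|^{2H}$,
\begin{align*}
    \big|\expec{Y(s)Y(t)}-\expec{B(s)B(t)}\big|\leq f(s)f(t),\qquad s,t\in W_{r_0}.
\end{align*}
\end{lem}
\begin{proof}
The function $F(s,t):=\dist(\exp_Os,\exp_Ot)^2-|s-t|^2$ is smooth and symmetric, and $F(0,t)=0$. The differential of $\exp_O$ at $0$ is the identity, so \eqref{eq_gauss} yields $\nabla_sF(0,t)=-2t+2t=0$. By symmetry, $F(s,0)=0$ and $\nabla_tF(s,0)=0$. Taylor's formula in each of the two variables now gives
\begin{align*}
    F(s,t)=\int_0^1\!\!\int_0^1(1-x)(1-y)\,\partial_x^2\partial_y^2\big[F(xs,yt)\big]\,\mathrm{d}x\,\mathrm{d}y .
\end{align*}
The fourth derivatives of $F$ are bounded on $W_{r_0}\times W_{r_0}$, whence $|F(s,t)|\leq C|s|^2|t|^2$ for some $C>0$. By \eqref{eq_cov} and the inequality $|x^H-y^H|\leq|x-y|^H$ for $x,y\geq0$, the two covariances differ by at most $\frac12|F(s,t)|^H$. We may take $a:=C^{H/2}$.
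\end{proof}

We can now carry Lemma~\ref{lem_count} over to $Y$. For $0<r\leq r_0$ define
\begin{align*}
    G_n:=\tfrac rn\,Q_n\subseteq W_r,\qquad b:=8a(\sqrt d\,r)^H,\qquad\gamma(r):=(4d+2)\left(b+\tfrac12b^2\right).
\end{align*}
All that matters about $\gamma$ is that $\gamma(r)\to0$ as $r\to0$.

\begin{prop}\label{prop_grid}
Fix $0<r\leq r_0$ with $\gamma:=\gamma(r)<1$. Then, as $n\to\infty$,
\begin{align}
    \prob{Y\leq0\on G_n}&\geq n^{-d-\gamma+o(1)},\label{eq_gridLower}\\
    \prob{Y\leq(r/n)^H\on G_n}&\leq n^{-d+\gamma+o(1)}.\label{eq_gridUpper}
\end{align}
\end{prop}
\begin{proof}
Regard $Y$ and $B$ as vectors indexed by $T:=G_n$, so that $\prob{B\leq0}=q_n$ by scaling. Put $\delta:=r/n$ and $L:=\sqrt{(4d+2)\log n}$. The additive errors in Lemmas~\ref{lem_noise} and~\ref{lem_shift} are then at most
\begin{align*}
    R:=(2n+1)^de^{-L^2/2}=\mathcal{O}(n^{-d-1}).
\end{align*}
Let $Z:=\delta^{-H}Z_\delta+2La\,Z_{\sqrt d\,r}$ and $h(t):=\expec{ZB(t)}$, and let $\sigma$ be the standard deviation of $Z$. Every $t\in G_n$ satisfies $\delta\leq|t|\leq\sqrt d\,r$, so Lemma~\ref{lem_twopoint} gives
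\begin{align*}
    h\geq\delta^H+2Lf\on G_n\qquad\text{and}\qquad\sigma\leq4+bL .
\end{align*}
The factor in Lemma~\ref{lem_shift} is therefore
\begin{align*}
    M:=e^{L\sigma+\sigma^2/2}\leq e^{(b+b^2/2)L^2+\mathcal{O}(L)}=n^{\gamma+o(1)}.
\end{align*}

By Lemma~\ref{lem_geometry}, we may use Lemma~\ref{lem_noise} both for $(U,V)=(Y,B)$ and for $(U,V)=(B,Y)$. Applying Lemma~\ref{lem_noise} with $g=\delta^H$ and then Lemma~\ref{lem_shift} with $g=0$, we get
\begin{align*}
    \prob{Y\leq\delta^H}\leq\prob{B\leq h}+R\leq Mq_n+2R .
\end{align*}
Applying them in the opposite order, both with $g=-h$, we get
\begin{align*}
    q_n\leq M\,\prob{B\leq-h}+R\leq M\big(\prob{Y\leq0}+R\big)+R .
\end{align*}
By Lemma~\ref{lem_count}, $q_n$ is of order $n^{-d}$. Since $\gamma<1$, both $R$ and $MR$ are $o(n^{-d})$. The two displays thus imply \eqref{eq_gridUpper} and \eqref{eq_gridLower}, respectively.
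\end{proof}

\subsection{Lower bound}

To fill in the space between grid points we use Kolmogorov's criterion in the form of \cite[Ch.~I, Thm.~2.1]{RY99}. It states that if a continuous process $Y$ on a cube in $\R^d$ satisfies $\expec{|Y(s)-Y(t)|^p}\leq C|s-t|^{d+\lambda}$ with $p\geq1$ and $\lambda>0$, then
\begin{align*}
    \Lambda_\beta:=\sup_{s\neq t}\frac{|Y(s)-Y(t)|}{|s-t|^\beta}
\end{align*}
has a finite $p$-th moment for each $0<\beta<\lambda/p$. Our field $Y$ is Gaussian and $\exp_O$ is Lipschitz on $W_{r_0}$, so $\expec{|Y(s)-Y(t)|^p}\leq C_p|s-t|^{pH}$ for every $p\geq1$. Hence $\Lambda_\beta$ has moments of all orders whenever $0<\beta<H$.

\begin{lem}\label{lem_lower}
We have $\prob{\sup_KX<\eps}\geq\eps^{\frac dH+o(1)}$ as $\eps\searrow0$.
\end{lem}
\begin{proof}
Fix $0<\alpha<\beta<H$, and fix $r$ as in Proposition~\ref{prop_grid}. Each point of $W_r$ is within distance $\sqrt d\,r/n$ of $G_n\cup\{0\}$, and $Y(0)=0$. Therefore
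\begin{align*}
    \prob{Y\leq n^{-\alpha}\on W_r}\geq\prob{Y\leq0\on G_n}-\prob{\Lambda_\beta\,(\sqrt d\,r/n)^\beta>n^{-\alpha}}.
\end{align*}
By Markov's inequality, the last term decays faster than any power of $n$. Now use \eqref{eq_gridLower}, together with Lemma~\ref{lem_local} for $D:=\exp_O(W_r)$ and the compact set $A:=\overline K\setminus\exp_O((-r,r)^d)$. This gives
\begin{align*}
    \prob{X\leq n^{-\alpha}\on K}\geq c_A\,\prob{Y\leq n^{-\alpha}\on W_r}\geq n^{-d-\gamma(r)+o(1)}.
\end{align*}
For $n:=\lfloor\eps^{-1/\alpha}\rfloor+1$ we have $n^{-\alpha}<\eps$, and so
\begin{align*}
    \limsup_{\eps\searrow0}\frac{\log\prob{\sup_KX<\eps}}{\log\eps}\leq\frac{d+\gamma(r)}{\alpha}.
\end{align*}
The left-hand side depends on neither $r$ nor $\alpha$. Let $r\searrow0$ and $\alpha\nearrow H$.
\end{proof}

\subsection{Upper bound}

\begin{lem}\label{lem_upper}
We have $\prob{\sup_KX<\eps}\leq\eps^{\frac dH+o(1)}$ as $\eps\searrow0$.
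\end{lem}
\begin{proof}
Fix $r$ as in Proposition~\ref{prop_grid} and let $n:=\lfloor r\eps^{-1/H}\rfloor$, so that $\eps\leq(r/n)^H$. Since $\exp_O(G_n)\subseteq K$, the event $\{\sup_KX<\eps\}$ implies $Y\leq(r/n)^H$ on $G_n$. By \eqref{eq_gridUpper},
\begin{align*}
    \liminf_{\eps\searrow0}\frac{\log\prob{\sup_KX<\eps}}{\log\eps}\geq\frac{d-\gamma(r)}{H}.
\end{align*}
Let $r\searrow0$.
\end{proof}

This completes the proof of Theorem~\ref{thm_main}, and hence of Theorem~\ref{thm_hyp}.

\begin{rem}
The assumption $H\leq1/2$ was used only in Lemma~\ref{lem_local}, which the upper bound does not need, and for the numerical constants in Lemma~\ref{lem_twopoint}. Replacing the factor $2$ in the definition of $Z_\rho$ by $(2-2^H)^{-1}$ shows that Lemma~\ref{lem_upper} holds for every $H\in(0,1)$ for which the field exists.
\end{rem}

\end{document}
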